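\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pmset}[1]{\{-1,1\}^{#1}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ent}{\mathbb{H}}
\newcommand{\Hf}{\ent(\hat f^2)}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\aUC}{\mathsf{aUC}}
\newcommand{\Sens}{\mathsf{Sens}}
\newcommand{\dnf}{\mathsf{DNF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Logarithmic bounds on Fourier entropy\\ from unambiguous certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

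\begin{document}
\maketitle

\begin{abstract}
The Fourier Entropy-Influence (FEI) conjecture asserts that $\Hf=O(\Inf(f))$ for every Boolean function $f$. Arunachalam, Chakraborty, Kouck\'y, Saurabh and de Wolf proved $\Hf\le 2\cdot\aUC^\oplus(f)$, where $\aUC^\oplus$ is average unambiguous parity-certificate complexity. Paraashar and Saurabh recently extended this linear bound to one-sided certificates, conical juntas and randomized parity queries. We make three contributions.
\begin{enumerate}
\item We make the dependence on certificate complexity logarithmic. With $I=\Inf(f)$, $A=\aUC^\oplus(f)$ and $\bH$ the binary entropy function,
\[
\Hf\le 2A\cdot\bH\big(\min\{I/A,1/2\}\big)=O\big(I\log(2+A/I)\big).
\]
The bound never exceeds $2A$. The same improvement holds for one-sided certificates, conical juntas, degree and randomized parity queries. For a width-$w$ $\dnf$ in which no input satisfies more than $M$ terms, it gives $\Hf=O(w\log(2M))$.
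\item We show that certificates are needed only for a random restriction of $f$, at an extra cost that measures how noise changes the set of sensitive coordinates. One extreme case is the bound above. The other strengthens the entropy bound of Kelman, Kindler, Lifshitz, Minzer and Safra.
\item We prove FEI for read-$k$ decision trees with constant $\log\log(8k)+8$. The best previous constant was $O(\sqrt k)$, and $O(\log k)$ had been conjectured.
\end{enumerate}
\end{abstract}

\section{Introduction}

The squared Fourier coefficients of a function $f\colon\pmset n\to\pmset{}$ sum to one. They therefore define a random set $\cS\subseteq[n]$, the \emph{Fourier sample}, which equals $S$ with probability $\hat f(S)^2$. The entropy of $\cS$ is the \emph{Fourier entropy} of $f$, and its mean size is the \emph{total influence}:
\[
\Hf=\sum_S\hat f(S)^2\log\frac1{\hat f(S)^2},\qquad \Inf(f)=\sum_S|S|\,\hat f(S)^2 .
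\]
Friedgut and Kalai~\cite{FK96} proposed that the second quantity controls the first.

\begin{conjecture}[FEI Conjecture]
There is a constant $C$ such that $\Hf\le C\cdot\Inf(f)$ for all Boolean functions $f$.
\end{conjecture}

The conjecture would imply a form of Mansour's conjecture on the Fourier concentration of $\dnf$s~\cite{Man95}. Both are open, and we settle neither. We improve the known upper bounds on $\Hf$, starting with those given by certificates.

\subsection{Prior work}

One line of work replaces $\Inf(f)$ by a complexity measure. Chakraborty et al.~\cite{CKLS16} used average parity-decision tree depth. Arunachalam et al.~\cite{ACKSW21} improved this to
\begin{equation}\label{eq:old}
\Hf\le 2\cdot\aUC^\oplus(f),
\end{equation}
where $\aUC^\oplus(f)$ is the least average co-dimension of a partition of the cube into affine subspaces on which $f$ is constant. They also conjectured that $\Hf=O(w)$ for every $\dnf$ of width $w$. Paraashar and Saurabh~\cite{PS26} showed that, up to a constant factor, it suffices in~\eqref{eq:old} to partition one of the two sets $f^{-1}(\pm1)$. Their partition may even be fractional, that is, a \emph{conical junta}. They further proved $\Hf=O(\log(1+\|\hat f\|_{1,1/3}))$ for the approximate spectral norm, and hence $\Hf=O(R_2^\oplus(f))$ for randomized parity-query complexity. All these bounds are linear in the chosen measure.

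A second line keeps the influence and loses a logarithm. We know that $\Hf=O(\Inf(f)\log n)$~\cite{OWZ11}, and $n$ can be replaced by the sensitivity~\cite{GSTW16}. The strongest bounds of this kind are
\begin{align}
\Hf&=O\Big(\Inf(f)+\sum_i\Inf_i(f)\log\frac1{\Inf_i(f)}\Big),\label{eq:han}\\
\Hf&=O\Big(\sum_S\hat f(S)^2\,|S|\log(1+|S|)\Big).\label{eq:kklms}
\end{align}
For~\eqref{eq:han} see Keller et al.~\cite{KMS12} and Han~\cite{Han25}. The bound~\eqref{eq:kklms} is due to Kelman et al.~\cite{KKLMS20}.

A third line verifies FEI for special classes. These include symmetric functions and read-once decision trees~\cite{OWZ11}, read-once formulas~\cite{OT13,CKLS16}, and, most recently, linear threshold functions and read-$k$ $\dnf$s~\cite{Shm26}. For read-$k$ decision trees, Wan, Wright and Wu~\cite{WWW14} obtained the constant $O(k)$ and conjectured that their method should give $O(\log k)$. Shalev~\cite{Sha18} reached $O(\sqrt k)$.

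\subsection{Our contributions}

Our results are stated through the function
\[
\Psi(I,A):=A\cdot\bH\big(\min\{I/A,\,1/2\}\big)\qquad(I,A>0),
\]
where $\bH$ is the binary entropy function. By Fact~\ref{fact:psi} below,
\begin{equation}\label{eq:psi}
\Psi(I,A)\le A\qquad\text{and}\qquad\Psi(I,A)\le I\log\Big(e+\frac{eA}{I}\Big).
\end{equation}
In all statements of this introduction, $f$ is a non-constant Boolean function.

\subsection{A logarithmic bound from certificates}

Our main result is the following.

\begin{theorem}\label{thm:main}
$\Hf\le 2\,\Psi\big(\Inf(f),\aUC^\oplus(f)\big)$.
\end{theorem}

This implies~\eqref{eq:old}, and it is strictly stronger whenever $\Inf(f)<\aUC^\oplus(f)/2$. If $\aUC^\oplus(f)\le K\cdot\Inf(f)$, then~\eqref{eq:old} gives the FEI inequality with constant $2K$, while Theorem~\ref{thm:main} gives it with constant $2\log(e+eK)$.

Here is the idea. A certificate of co-dimension $d$ contributes to $2^d$ Fourier coefficients, and the earlier arguments pay for all of them. But the Fourier sample has mean size only $\Inf(f)$, and few of the $2^d$ sets are that small. So we give each set $S$ the weight $\rho^{|S|}$, which lowers the count from $2^d$ to $(1+\rho)^d$. An interpolation argument shows that the weights cost only $2\,\Inf(f)\log(1/\rho)$ in entropy. We then optimize $\rho$.

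\subsubsection{Further extensions}

The argument allows more general certificates. Let $P\subseteq\pmset n$ be a non-empty set of density $\mu(P)$. Its \emph{cost} $c(P)$ is $2\deg(\one_P)$, or the co-dimension of $P$ if $P$ is an affine subspace and this is smaller. For $b\in\pmset{}$, let
\[
a_b(f):=\min\Big\{\sum_P w_P\,\mu(P)\,c(P)\ :\ w_P\ge0,\ \sum_Pw_P\one_P=\one_{f^{-1}(b)}\Big\},
\]
and put
\[
\Lambda(f):=\min\big\{a_1(f)+a_{-1}(f),\ 4a_1(f),\ 4a_{-1}(f)\big\}.
\]
Directly from the definition, $\Lambda(f)\le\aUC^\oplus(f)$ and $\Lambda(f)\le2\deg(f)$. Moreover $\Lambda(f)$ is at most four times each of the one-sided certificate and conical junta measures of~\cite{PS26}.

\begin{theorem}\label{thm:general}
$\Hf\le2\,\Psi\big(\Inf(f),\Lambda(f)\big)$.
\end{theorem}

Low-degree certificates let us handle $\dnf$s whose terms overlap.

\begin{corollary}\label{cor:dnf}
Suppose $f$ is computed by a $\dnf$ in which every input satisfies at most $M$ terms. Let $\bar w$ be the expected width of the shortest term satisfied by a uniform input, counted as $0$ if there is none. Then
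\[
\Hf\le4\bar w\log(4eM).
\]
\end{corollary}

So the conjecture of~\cite{ACKSW21} on $\dnf$s holds up to a factor logarithmic in the ambiguity, even with average width in place of width. The logarithmic dependence also survives bounded error.

\begin{theorem}\label{thm:rand}
$\Hf=O\big(\Psi(\Inf(f),R_2^\oplus(f))\big)$.
\end{theorem}

Thus each certificate and query bound of~\cite{PS26} improves from linear to logarithmic. We do not improve their bound in terms of the approximate spectral norm.

\subsection{Certificates for random restrictions}

Let $\Sens(x)$ be the set of coordinates on which $f$ is sensitive at $x$. Draw $x$ uniformly, obtain $y$ by resampling each coordinate independently with probability $2^{-s}$, and set
\[
N_s(f):=\E\big|\Sens(x)\setminus\Sens(y)\big|\ \le\ \Inf(f).
\]
Let $\Lambda_r(f)$ be the expected value of $\Lambda$ on a random restriction of $f$ that leaves each coordinate free with probability $2^{-r}$.

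\begin{theorem}\label{thm:restr}
For every integer $r\ge0$,
\begin{equation}\label{eq:hybrid}
\Hf\le2\,\Psi\big(\Inf(f),2^r\Lambda_r(f)\big)+6\sum_{s=1}^rN_s(f).
\end{equation}
Moreover,
\begin{equation}\label{eq:pivotal}
\Hf\le6\sum_{s\ge1}N_s(f)\le18\sum_{S\ne\emptyset}\hat f(S)^2\,|S|\log|S| .
\end{equation}
\end{theorem}

The case $r=0$ is Theorem~\ref{thm:general}. At the other extreme, \eqref{eq:pivotal} implies~\eqref{eq:kklms} and can be smaller by an unbounded factor. Indeed, $N_s$ is additive over products of functions on disjoint variables. For the product of $m$ copies of a fixed non-constant function, the first bound in~\eqref{eq:pivotal} is therefore $O(m)$, whereas the right side of~\eqref{eq:kklms} is $\Omega(m\log m)$.

\subsection{Read-$k$ decision trees}

For decision trees, the average depth can be replaced by a smaller quantity. Let $p_v$ be the probability that a uniform input reaches the node $v$ of a tree $\cT$, and let $f_v$ be the function computed below $v$. Define $\mathsf V(\cT):=\sum_vp_v\Var(f_v)$. Leaves contribute nothing, so $\mathsf V(\cT)$ is at most the average depth.

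\begin{theorem}\label{thm:tree}
If the decision tree $\cT$ computes $f$, then
\[
\Hf\le\Inf(f)\Big(\log\frac{\mathsf V(\cT)}{\Inf(f)}+7\Big).
\]
If $\cT$ is read-$k$, then $\Hf\le\big(\log\log(8k)+8\big)\cdot\Inf(f)$.
\end{theorem}

This is exponentially smaller than the conjectured constant $O(\log k)$. Every $n$-bit function has a read-$2^n$ tree. A constant $o(\log\log k)$ would thus give the FEI inequality with constant $o(\log n)$ for all functions, which to our knowledge is open.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cert} proves Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:rand} and Corollary~\ref{cor:dnf}, and compares them with earlier bounds. Section~\ref{sec:restr} proves Theorem~\ref{thm:restr}, and Section~\ref{sec:tree} proves Theorem~\ref{thm:tree}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

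\paragraph{Notation.}
Logarithms are base $2$, except for $\ln$. Inputs are uniform, and $x^{(j)}$ is $x$ with bit $j$ flipped. We use the standard bounds $\bH(t)\le t\log(e/t)$ on $(0,1]$ and $\bH(t)\ge2t$ on $[0,1/2]$.

\paragraph{Fourier analysis.}
We follow~\cite{OD14}. A function $g$ on $\pmset n$ expands as $\sum_S\hat g(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}x_i$, and $\langle g,h\rangle=\E[gh]=\sum_S\hat g(S)\hat h(S)$. The definitions of $\ent(\hat g^2)$ and $\Inf(g)$ apply verbatim to real-valued $g$, without normalization. The \emph{derivative} along a set $S$ is
\[
\partial_Sg:=\sum_{T\supseteq S}\hat g(T)\chi_{T\setminus S}.
\]
It is the average of $\chi_Sg$ over the coordinates in $S$. For Boolean $f$, the function $\partial_jf:=\partial_{\{j\}}f$ takes values in $\{0,\pm1\}$ and is non-zero exactly when $j\in\Sens(x)$. Its support has density $\Inf_j(f)$, and $\Inf(f)=\sum_j\Inf_j(f)$. Also $\Var(f)=1-\hat f(\emptyset)^2$ lies between $\max_j\Inf_j(f)$ and $\Inf(f)$.

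For $J\subseteq[n]$ and an assignment $z$ to the other coordinates, $f_{J|z}$ is the resulting function of $x_J$. In a \emph{random restriction}, $z$ is uniform.

\paragraph{Weighted spectral norms.}
For a positive weight function $\omega$ on subsets of $[n]$, put
\[
\|g\|_\omega:=\sum_S\omega(S)\,|\hat g(S)|.
\]
We write $\|g\|_{(\rho)}$ when $\omega(S)=\rho^{|S|}$. The symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the usual norms under the uniform distribution.

\paragraph{Certificates and trees.}
An \emph{affine subspace} of co-dimension $d$ is obtained by fixing $d$ linearly independent parities. The measure $\aUC^\oplus(f)$ is the minimum of $\sum_P\mu(P)\,\mathrm{codim}(P)$ over partitions of the cube into affine subspaces $P$ on which $f$ is constant. The measure $R_2^\oplus(f)$ is the least depth of a randomized parity-decision tree that errs with probability at most $1/3$ on each input. A decision tree is \emph{read-$k$} if each variable labels at most $k$ nodes. We assume that no path queries a variable twice; removing such queries preserves the read-$k$ property and does not increase $\mathsf V$.

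\paragraph{Standard inequalities.}
We use three classical results.

\begin{fact}[Three-lines theorem]\label{fact:lines}
Let $\Phi$ be entire and bounded on the strip $0\le\mathrm{Re}\,z\le1$. If $|\Phi|\le B$ on both boundary lines, then $|\Phi|\le B$ on the strip.
\end{fact}

\begin{fact}[Logarithmic Sobolev inequality~\cite{Gro75}]\label{fact:ls}
For every real function $F$ on a Boolean cube,
\[
\E[F^2\log F^2]-\E[F^2]\log\E[F^2]\le2\log e\cdot\sum_j\E_z\Big[\Big(\frac{F(z)-F(z^{(j)})}2\Big)^2\Big].
\]
\end{fact}

\begin{fact}[Edge isoperimetry, {\cite[Theorem~2.39]{OD14}}]\label{fact:iso}
Let $f$ be Boolean and $\alpha=\min_b\Pr[f=b]$. Then $\Inf(f)\ge2\alpha\log(1/\alpha)$. Since $\alpha\le\Var(f)\le4\alpha$, it follows that $\Var(f)\log(1/\Var(f))\le2\,\Inf(f)$.
\end{fact}

We also need a variational formula for $\Psi$.

\begin{fact}\label{fact:psi}
For $I,A>0$,
\[
\Psi(I,A)=\min_{0<\rho\le1}\big\{I\log(1/\rho)+A\log(1+\rho)\big\}.
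\]
In particular, $\Psi$ is non-decreasing in both arguments and satisfies~\eqref{eq:psi}.
\end{fact}

\begin{proof}
The derivative in $\rho$ has the sign of $(A-I)\rho-I$. If $I\ge A/2$, the minimum is at $\rho=1$ and equals $A$. Otherwise it is at $\rho=I/(A-I)$ and equals $A\,\bH(I/A)$. The choices $\rho=1$ and $\rho=I/(I+A)$ give~\eqref{eq:psi}.
\end{proof}

\section{Logarithmic bounds from certificates}\label{sec:cert}

We first bound entropy by the weighted spectral norms of the pieces of a decomposition. We then bound these norms for certificates.

\subsection{A weighted interpolation inequality}

The case $\omega\equiv1$ of the next lemma is due to Paraashar and Saurabh~\cite{PS26}, who derive it from the Riesz--Thorin theorem. Obtaining entropy by differentiating an interpolation inequality goes back to Hirschman~\cite{Hir57}. Level-by-level spectral norms were used to bound Fourier entropy in~\cite{GSTW16}.

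\begin{lemma}\label{lem:interp}
Let $g\colon\pmset n\to\{0,\pm1\}$. Let $g_1,\dots,g_m$ be non-zero real functions with $\sum_jg_j=g$ and $\sum_j|g_j|=|g|$, and put $p_j=\|g_j\|_1$. For every positive weight function $\omega$,
\[
\ent(\hat g^2)\le2\sum_S\hat g(S)^2\log\frac1{\omega(S)}+2\sum_jp_j\log\frac{\|g_j\|_\omega}{p_j}.
\]
\end{lemma}

\begin{proof}
By hypothesis, wherever $g_j$ is non-zero it has the sign of $g$. Hence $\langle g_j,g\rangle=p_j$, and $p:=\sum_jp_j$ equals $\|g\|_2^2$. Put $\lambda_j=p_j/\|g_j\|_\omega$ and define
\[
G_z:=\sum_j\lambda_j^zg_j,\qquad
\Phi(z):=\sum_{S:\,\hat g(S)\ne0}\widehat{G_z}(S)\,\hat g(S)\Big(\frac{\omega(S)}{|\hat g(S)|}\Big)^z .
\]
The function $\Phi$ is a finite real combination of exponentials with positive bases. So it is entire, bounded on the strip $0\le\mathrm{Re}\,z\le1$, and real on the real axis.

If $\mathrm{Re}\,z=0$, then $|G_z|\le\sum_j|g_j|=|g|$ pointwise. By Cauchy--Schwarz and Parseval,
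\[
|\Phi(z)|\le\|G_z\|_2\,\|g\|_2\le p.
\]
If $\mathrm{Re}\,z=1$, then
\[
|\Phi(z)|\le\sum_S\omega(S)\,|\widehat{G_z}(S)|\le\sum_j\lambda_j\|g_j\|_\omega=p.
\]
Fact~\ref{fact:lines} gives $\Phi\le p$ on $[0,1]$. Since $\Phi(0)=p$, we conclude that
\[
0\ge\Phi'(0)=\sum_jp_j\ln\lambda_j+\sum_{S:\,\hat g(S)\neq0}\hat g(S)^2\ln\frac{\omega(S)}{|\hat g(S)|}.
\]
Multiplying by $2\log e$ and rearranging proves the lemma.
\end{proof}

\subsection{Unambiguous and fractional certificates}

The next lemma explains our definition of cost. The estimate for low-degree sets uses Tal's derivative argument~\cite{Tal17}.

\begin{lemma}\label{lem:atom}
For every non-empty $P\subseteq\pmset n$ and $0<\rho\le1$,
\[
\|\one_P\|_{(\rho)}\le\mu(P)\,(1+\rho)^{c(P)}.
\]
\end{lemma}

\begin{proof}
First let $P$ be an affine subspace of co-dimension $d$. Then $\one_P=2^{-d}\sum_{S\in W}\pm\chi_S$, where $W$ is a $d$-dimensional subspace of $\mathbb F_2^n$. Gaussian elimination gives a set $J$ of $d$ coordinates such that $S\mapsto S\cap J$ is a bijection from $W$ to the subsets of $J$. As $\rho\le1$,
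\[
\|\one_P\|_{(\rho)}\le2^{-d}\sum_{S\in W}\rho^{|S\cap J|}=\mu(P)(1+\rho)^d .
\]

Now let $P$ be arbitrary, and write $u=\one_P$ and $d=\deg(u)$. Every value of $\partial_Su$ is an integer multiple of $2^{-|S|}$, so $|\partial_Su|\le2^{|S|}(\partial_Su)^2$ pointwise. Therefore
\[
|\hat u(S)|=\big|\E[\partial_Su]\big|\le2^{|S|}\sum_{T\supseteq S}\hat u(T)^2 .
\]
Multiplying by $\rho^{|S|}$ and summing over $S$ gives
\[
\|u\|_{(\rho)}\le\sum_T\hat u(T)^2(1+2\rho)^{|T|}\le\mu(P)(1+\rho)^{2d}.\qedhere
\]
\end{proof}

By Fact~\ref{fact:psi}, the following statement gives Theorem~\ref{thm:general}. Since $\Lambda(f)\le\aUC^\oplus(f)$, it also gives Theorem~\ref{thm:main}.

\begin{theorem}[Restatement of Theorem~\ref{thm:general}]\label{thm:rho}
For every Boolean function $f$ and $0<\rho\le1$,
\[
\Hf\le2\,\Inf(f)\log(1/\rho)+2\,\Lambda(f)\log(1+\rho).
\]
\end{theorem}

\begin{proof}
Assume $f$ is not constant, since otherwise $\Hf=0$. For each $b$, fix weights $w_P$ that attain $a_b(f)$. Each set with $w_P>0$ lies in $f^{-1}(b)$.

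For the two-sided bound, apply Lemma~\ref{lem:interp} to $g=f$ with $\omega(S)=\rho^{|S|}$. The pieces are the functions $b\,w_P\one_P$ with $w_P>0$, for both values of $b$. Such a piece has mass $p_j=w_P\mu(P)$, and Lemma~\ref{lem:atom} gives $\|g_j\|_{(\rho)}/p_j\le(1+\rho)^{c(P)}$. Hence
\[
\Hf\le2\,\Inf(f)\log(1/\rho)+2\big(a_1(f)+a_{-1}(f)\big)\log(1+\rho).
\]

For the one-sided bound, let $g=\one_{f^{-1}(b)}$. The same argument gives
\begin{equation}\label{eq:oneside}
\ent(\hat g^2)\le2\,\Inf(g)\log(1/\rho)+2a_b(f)\log(1+\rho).
\end{equation}
For $S\ne\emptyset$ we have $\hat f(S)^2=4\hat g(S)^2$, so $\Inf(f)=4\,\Inf(g)$. It remains to compare the two entropies, which is also done in~\cite{PS26}.

\begin{claim}\label{cl:four}
$\Hf\le4\,\ent(\hat g^2)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\nu=\Var(f)$. The empty set contributes $(1-\nu)\log\frac1{1-\nu}\le2\nu$ to $\Hf$. The other sets contribute
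\[
\sum_{S\ne\emptyset}4\hat g(S)^2\log\frac1{4\hat g(S)^2}=4\sum_{S\neq\emptyset}\hat g(S)^2\log\frac1{\hat g(S)^2}-2\nu\le4\,\ent(\hat g^2)-2\nu.\qedhere
\]
\end{proof}

Multiplying~\eqref{eq:oneside} by $4$ gives the theorem with $4a_b(f)$ in place of $\Lambda(f)$. Taking the best of the three bounds finishes the proof.
\end{proof}

\begin{remark}
The weights may depend on the coordinate. Take a partition into subcubes on which $f$ is constant, and let $\delta_i$ be the probability that the subcube containing a uniform input fixes $x_i$. For $\omega(S)=\prod_{i\in S}\rho_i$, a subcube $P$ that fixes the coordinates in $J$ has $\|\one_P\|_\omega=\mu(P)\prod_{i\in J}(1+\rho_i)$. Applying Lemma~\ref{lem:interp} and optimizing each $\rho_i$ gives
\[
\Hf\le2\sum_{i:\,\Inf_i(f)>0}\Psi\big(\Inf_i(f),\delta_i\big).
\]
Since $\delta_i\le1$, this refines~\eqref{eq:han}.
\end{remark}

\subsection{Extension to $\dnf$s of bounded ambiguity}

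The proof below is related to the work of Lecomte and Tan~\cite{LT21}, who obtain Fourier concentration from the variables of simultaneously satisfied terms.

\begin{proof}[Proof of Corollary~\ref{cor:dnf}]
Let $f^{-1}(b)$ be the set of inputs that satisfy the $\dnf$. Let $G_r$ be the set of inputs that satisfy some term of width at most $r$. As $f$ is not constant, $G_0=\emptyset$.

Expand $\one_{G_r}$ by inclusion--exclusion. A product of more than $M$ distinct terms is identically zero, so $\deg(\one_{G_r})\le Mr$. Hence each non-empty set $P_r=G_r\setminus G_{r-1}$ has cost at most $2Mr$. These sets partition $f^{-1}(b)$, and $\sum_rr\,\mu(P_r)=\bar w$. Therefore $\Lambda(f)\le4a_b(f)\le8M\bar w$.

Every edge of the cube on which $f$ changes has exactly one endpoint in $f^{-1}(b)$. At that endpoint, all sensitive coordinates occur in the shortest satisfied term. So $\Inf(f)\le2\bar w$. By Theorem~\ref{thm:general} and the monotonicity of $\Psi$,
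\[
\Hf\le2\,\Psi(2\bar w,8M\bar w)=16M\bar w\cdot\bH\Big(\frac1{4M}\Big)\le4\bar w\log(4eM).\qedhere
\]
\end{proof}

\subsection{Extension to randomized parity queries}

Following~\cite{PS26}, we use a sequence of increasingly accurate approximations to $f$. We measure them in the weighted norm.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Write $I=\Inf(f)$, $\nu=\Var(f)$ and $R=R_2^\oplus(f)\ge1$. Fix $0<\rho\le1$ and put $\theta=19R\log(1+\rho)$. For $\hat f(S)\neq0$, let $\ell(S)=\log(\rho^{|S|}/|\hat f(S)|)$. Then
\begin{equation}\label{eq:ell}
\Hf=2I\log(1/\rho)+2\sum_S\hat f(S)^2\,\ell(S).
\end{equation}
For $j\ge0$, let $\mathcal B_j$ be the family of non-empty sets $S$ with $\hat f(S)\ne0$ and $\ell(S)>j(\theta+1)$. Let $W_j=\sum_{S\in\mathcal B_j}\hat f(S)^2$.

\begin{claim}
$W_j\le\min\{\nu,\,3\cdot2^{-j}\}$.
\end{claim}

\begin{proof}[Proof of Claim]
Clearly $W_j\le\nu\le1$, so assume $j\ge1$. Run an optimal randomized tree $18j+1$ times and output the majority. By Hoeffding's inequality, the error probability is at most $2^{-j}$ on every input. The expected output $F_j$ thus satisfies $|f-F_j|\le2\cdot2^{-j}$.

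The function $F_j$ is an average of parity-decision trees of depth at most $19jR$. The leaves of each such tree partition the cube into affine subspaces of co-dimension at most $19jR$. Lemma~\ref{lem:atom} therefore gives $\|F_j\|_{(\rho)}\le2^{j\theta}$. For $S\in\mathcal B_j$ we have $|\hat f(S)|\le\rho^{|S|}2^{-j(\theta+1)}$, so
\begin{align*}
W_j&=\sum_{S\in\mathcal B_j}\hat f(S)\big(\hat f(S)-\widehat{F_j}(S)\big)+\sum_{S\in\mathcal B_j}\hat f(S)\widehat{F_j}(S)\\
&\le\|f-F_j\|_2+2^{-j(\theta+1)}\|F_j\|_{(\rho)}\le3\cdot2^{-j}.\qedhere
\end{align*}
\end{proof}

Let $W=\sum_{j\ge0}W_j$. The claim gives $W\le6$. It also gives $W\le\nu(\log(3/\nu)+3)$, which is at most $7I$ by Fact~\ref{fact:iso}.

For non-empty $S$, the value $\ell(S)$ is at most $\theta+1$ times the number of families $\mathcal B_j$ that contain $S$. The empty set contributes at most $2\nu$ to the right side of~\eqref{eq:ell}, as in Claim~\ref{cl:four}. Hence
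\[
\Hf\le2I\log(1/\rho)+2(\theta+1)W+2\nu\le2I\log(1/\rho)+228R\log(1+\rho)+16\min\{1,I\}.
\]
Finally, $\Psi(I,R)\ge\min\{2I,R\}\ge\min\{1,I\}$. Optimizing $\rho$ gives $\Hf\le244\,\Psi(I,R)$.
\end{proof}

\subsection{Discussion of the bounds}

The factor $2$ in Theorem~\ref{thm:main} is optimal. The address function with $m$ address bits has Fourier entropy $2m$, and its $\aUC^\oplus$ is at most $m+1$. As for the logarithm, note that $\aUC^\oplus(f)\le n$. Replacing $\log(A/I)$ by a function of smaller order would thus improve the classical bound $\Hf\le n\,\bH(\Inf(f)/n)$ for all functions.

The following example separates Theorem~\ref{thm:main} from all the general bounds listed in the introduction. Let $t$ be odd with $m\le t\le m^2$. The function $f$ uses $m$ address bits to select one of $2^m$ disjoint blocks of $t$ bits, and outputs the majority of that block. Then $\Inf(f)=m/2+\Theta(\sqrt t)=\Theta(m)$ and $\aUC^\oplus(f)\le m+t$. Theorem~\ref{thm:main} gives $\Hf=O(m\log(2t/m))$. The earlier bounds behave as follows.
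\begin{itemize}
\item Majority on $t$ bits is not constant on any affine subspace of dimension above $t/2$, because that many coordinates can be set freely. Restricting to the selected block shows that every affine subspace on which $f$ is constant has co-dimension at least $t/2$. So~\eqref{eq:old} and the certificate bounds of~\cite{PS26} are $\Omega(t)$.
\item Majority has approximate spectral norm $2^{\Omega(t)}$~\cite{AFK17}, and it is a restriction of $f$. So the other bounds of~\cite{PS26} are $\Omega(t)$ as well.
\item The block variables have influence at most $2^{-m}$ each and $\Theta(\sqrt t)$ in total. So~\eqref{eq:han} is $\Omega(m\sqrt t)$.
\item By convexity, \eqref{eq:kklms} is $\Omega(m\log m)$. So is the bound of~\cite{GSTW16}.
\end{itemize}
For $t=\Theta(m\log m)$, every earlier bound is $\Omega(m\log m)$, while ours is $O(m\log\log m)$. For $t=\Theta(m^2)$, the gain over the earlier certificate bounds is nearly quadratic.

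\section{Certificates for random restrictions}\label{sec:restr}

We compare the entropy of $f$ with that of its restrictions, halving the density of free coordinates at each step. Random partitions combined with hypercontractivity are the basis of~\cite{KKLMS20}, and Han~\cite{Han25} tracks Fourier moments under successive restrictions. Random bisection also appears in recent bounds on the Bohnenblust--Hille constant~\cite{Iva26}.

\begin{lemma}\label{lem:split}
Let $g$ be a Boolean function whose coordinates are partitioned into $J$ and $K$, and let $\cS$ be its Fourier sample. For $j\in K$ and $z\in\pmset K$, let $q_j(z)$ be the probability over $x\in\pmset J$ that $g$ is sensitive to $j$ at $(x,z)$. Then
\[
\ent(\cS\cap J)\le\E_z\ent\big(\widehat{g_{J|z}}^2\big)+2\log e\cdot\sum_{j\in K}\E_z\min\{q_j(z),1-q_j(z)\}.
\]
\end{lemma}

\begin{proof}
For $T\subseteq J$, let
\[
F_T(z):=\widehat{g_{J|z}}(T)=\sum_{U\subseteq K}\hat g(T\cup U)\chi_U(z).
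\]
By Parseval, $\Pr[\cS\cap J=T]=\E[F_T^2]$. Consequently
\[
\ent(\cS\cap J)-\E_z\ent\big(\widehat{g_{J|z}}^2\big)=\sum_T\Big(\E[F_T^2\log F_T^2]-\E[F_T^2]\log\E[F_T^2]\Big).
\]
Applying Fact~\ref{fact:ls} to each function $|F_T|$ bounds this by
\[
2\log e\cdot\sum_{j\in K}\E_z\sum_T\Big(\frac{|F_T(z)|-|F_T(z^{(j)})|}2\Big)^2 .
\]
Parseval on the coordinates in $J$ gives
\[
\sum_T\Big(\frac{F_T(z)-F_T(z^{(j)})}2\Big)^2=q_j(z),\qquad
\sum_T\Big(\frac{F_T(z)+F_T(z^{(j)})}2\Big)^2=1-q_j(z).
\]
Since $\big||a|-|b|\big|$ is at most both $|a-b|$ and $|a+b|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restr}]
Let $h_s$ be $2^s$ times the expected Fourier entropy of a random restriction of $f$ that leaves each coordinate free with probability $2^{-s}$. Thus $h_0=\Hf$.

\begin{claim}\label{cl:step}
For every $s\ge1$, we have $h_{s-1}\le h_s+6N_s(f)$.
\end{claim}

\begin{proof}[Proof of Claim]
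Independently for each coordinate, put it in $J$ with probability $2^{-s}$, put it in $K$ with probability $2^{-s}$, and otherwise fix it uniformly. Let $g$ be the resulting function on $J\cup K$, with Fourier sample $\cS$. The expected entropy of $\cS$ is $2^{1-s}h_{s-1}$.

We have $\ent(\cS)\le\ent(\cS\cap J)+\ent(\cS\cap K)$, and the two terms have the same expectation by symmetry. Lemma~\ref{lem:split} and the inequality $\min\{q,1-q\}\le2q(1-q)$ give
\[
2^{-s}h_{s-1}\le2^{-s}h_s+4\log e\cdot\E\sum_{j\in K}q_j(1-q_j).
\]
Here $q_j(1-q_j)$ is the probability that $j\in\Sens(x)\setminus\Sens(y)$, where $x$ and $y$ have the given common values outside $J$ and are independent on $J$.

The event $j\in K$ has probability $2^{-s}$. Given this event, each other coordinate still lies in $J$ independently with probability $2^{-s}$. Sensitivity to $j$ does not depend on bit $j$ itself. So the last expectation equals $2^{-s}N_s(f)$. The claim follows because $4\log e<6$.
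\end{proof}

Iterating the claim gives
\begin{equation}\label{eq:iter}
\Hf\le h_r+6\sum_{s=1}^rN_s(f).
\end{equation}
At density $2^{-r}$, the expected total influence of the restriction is $2^{-r}\Inf(f)$. Applying Theorem~\ref{thm:rho} to every restriction with the same $\rho$, we get
\[
h_r\le2\,\Inf(f)\log(1/\rho)+2\cdot2^r\Lambda_r(f)\log(1+\rho).
\]
Optimizing $\rho$ proves~\eqref{eq:hybrid}.

A Boolean function of at most one variable has Fourier entropy zero. At least two coordinates are free with probability at most $n^24^{-r}$, so $h_r\le n^32^{-r}$. Letting $r\to\infty$ in~\eqref{eq:iter} gives the first inequality in~\eqref{eq:pivotal}.

For the second, let $x,y$ be as in the definition of $N_s$. Then
\begin{align*}
N_s(f)&=\sum_j\Big(\E[\partial_jf(x)^2]-\E\big|\partial_jf(x)\,\partial_jf(y)\big|\Big)\\
&\le\sum_j\Big(\E[\partial_jf(x)^2]-\E\big[\partial_jf(x)\,\partial_jf(y)\big]\Big)
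=\sum_{S\ne\emptyset}\hat f(S)^2\,|S|\Big(1-(1-2^{-s})^{|S|-1}\Big).
\end{align*}
The last factor vanishes when $|S|=1$. When $|S|=d\ge2$, its sum over $s\geq1$ is at most
\[
\sum_{s\ge1}\min\{1,d\,2^{-s}\}\le\log d+2\le3\log d.\qedhere
\]
\end{proof}

\section{Read-$k$ decision trees}\label{sec:tree}

We follow the entropy down the tree one query at a time, an approach also used in~\cite{OWZ11,WWW14,GMP26}. The point of the next lemma is that the cost of a query depends only logarithmically on the remaining variance.

\begin{lemma}\label{lem:query}
Let $f$ be Boolean, let $f_\pm$ be its restrictions to $x_i=\pm1$, and suppose $\iota:=\Inf_i(f)>0$. Then
\[
\Hf-\tfrac12\Big(\ent(\hat f_+^2)+\ent(\hat f_-^2)\Big)\le\iota\Big(\log\frac{\Var(f)}\iota+7\Big).
\]
\end{lemma}

\begin{proof}
For $T\subseteq[n]\setminus\{i\}$, put $\beta_T=\hat f(T\cup\{i\})^2$ and $m_T=\hat f(T)^2+\beta_T$. The chain rule gives
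\[
\Hf=\ent(\cS\setminus\{i\})+\sum_{T:\,m_T>0}m_T\,\bH(\beta_T/m_T).
\]
By Lemma~\ref{lem:split} with $K=\{i\}$, the first term is at most $\frac12(\ent(\hat f_+^2)+\ent(\hat f_-^2))+2\iota\log e$. The second term is at most $\sum_T\beta_T\log(em_T/\beta_T)$, which we split into two parts.

For $T=\emptyset$, let $u=|\hat f(\{i\})|$. Then $u\le\E|\partial_if|=\iota$. On $(0,1]$, the function $u\log(e/u^2)$ is largest at $u=e^{-1/2}$, where it is below $2$. So this part is at most $u^2\log(e/u^2)\le2\iota$.

For $T\ne\emptyset$, we have $\beta:=\sum_{T\ne\emptyset}\beta_T\le\iota\le\Var(f)$ and $\sum_{T\ne\emptyset}m_T\le\Var(f)$. By the log-sum inequality, this part is at most $\beta\log(e\Var(f)/\beta)$. That expression increases with $\beta$ on $(0,\Var(f)]$, so it is at most $\iota\log(e\Var(f)/\iota)$.

Adding the three bounds and using $2+3\log e<7$ proves the lemma.
\end{proof}

Now fix a tree $\cT$ that computes $f$. We regard each $f_v$ as a function on $\pmset n$; it does not depend on the variables queried above $v$. For an internal node $v$ with query $x_{i(v)}$ and children $v^\pm$, put
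\[
\iota_v:=\Inf_{i(v)}(f_v)=\big\|(f_{v^+}-f_{v^-})/2\big\|_1 .
\]
We have $\Inf(f_v)=\iota_v+\frac12(\Inf(f_{v^+})+\Inf(f_{v^-}))$. Telescoping gives the identity, used also in~\cite{WWW14},
\begin{equation}\label{eq:tele}
\Inf(f)=\sum_{v\text{ internal}}p_v\,\iota_v .
\end{equation}

The next lemma is the only place where the read-$k$ property enters. Averaging the subfunctions about $\log k$ levels below a node removes most of the variance. The queries in those levels must therefore be influential. The level-by-level comparison resembles the hybrid argument of O'Donnell, Saks, Schramm and Servedio~\cite{OSSS05}.

\begin{lemma}\label{lem:readk}
If $\cT$ is read-$k$ and $t=\lceil\log(4k)\rceil$, then $\mathsf V(\cT)\le2t\cdot\Inf(f)$.
\end{lemma}

\begin{proof}
Fix a node $v$. Walk down from $v$, choosing children uniformly, and stop after $s$ steps or at a leaf. Let $u_s$ be the node reached, and define the function $F_s:=\E[f_{u_s}]$, where the expectation is over the walk only. Then $F_0=f_v$ and $|F_s|\le1$.

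The node $u_s$ is distributed like the node reached by a uniform input, and given that node the value of $f_v$ is distributed like $f_{u_s}$. Hence $F_s$ and $f_v$ have the same mean, and the law of total variance gives $\E[\Var(f_{u_s})]\le\Var(f_v)$.

\begin{claim}
$\Var(F_t)\le\Var(f_v)/4$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $S\ne\emptyset$. Leaves compute constants, so $\widehat{F_t}(S)=2^{-t}\sum_u\widehat{f_u}(S)$, where $u$ ranges over the nodes exactly $t$ levels below $v$. Pick $j\in S$. If $\widehat{f_u}(S)\ne0$, then $x_j$ is queried in the subtree of $u$. These subtrees are disjoint, so at most $k$ summands are non-zero. By Cauchy--Schwarz,
\[
\widehat{F_t}(S)^2\le k\,2^{-2t}\sum_u\widehat{f_u}(S)^2 .
\]
Summing over $S\ne\emptyset$ gives $\Var(F_t)\le k2^{-t}\,\E[\Var(f_{u_t})]\le\Var(f_v)/4$.
\end{proof}

The claim and Cauchy--Schwarz bound the covariance of $f_v$ and $F_t$ by $\Var(f_v)/2$. The two functions have equal means, so
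\[
\tfrac12\Var(f_v)\le\langle f_v,f_v-F_t\rangle\le\|f_v-F_t\|_1\le\sum_{s=0}^{t-1}\|F_s-F_{s+1}\|_1 .
\]
Next, with $u$ ranging over the internal nodes exactly $s$ levels below $v$,
\[
F_s-F_{s+1}=\sum_u\frac{p_u}{p_v}\cdot x_{i(u)}\,\frac{f_{u^+}-f_{u^-}}2 .
\]
The $u$-th summand has $L_1$-norm $p_u\iota_u/p_v$. Therefore
\[
p_v\Var(f_v)\le2\sum_up_u\,\iota_u,
\]
where $u$ now ranges over the internal nodes between $0$ and $t-1$ levels below $v$. When we sum over $v$, each node $u$ is counted at most $t$ times. The lemma follows from~\eqref{eq:tele}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Leaves have Fourier entropy zero, so telescoping gives
\[
\Hf=\sum_{v\text{ internal}}p_v\Big(\ent(\widehat{f_v}^2)-\tfrac12\ent(\widehat{f_{v^+}}^2)-\tfrac12\ent(\widehat{f_{v^-}}^2)\Big).
\]
If $\iota_v=0$, the three functions coincide and the term vanishes. To the other terms we apply Lemma~\ref{lem:query}. By~\eqref{eq:tele}, the numbers $p_v\iota_v/\Inf(f)$ form a probability distribution. Jensen's inequality then yields
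\[
\Hf\le\sum_{v:\,\iota_v>0}p_v\iota_v\Big(\log\frac{\Var(f_v)}{\iota_v}+7\Big)\le\Inf(f)\Big(\log\frac{\mathsf V(\cT)}{\Inf(f)}+7\Big).
\]
If $\cT$ is read-$k$, Lemma~\ref{lem:readk} gives $\mathsf V(\cT)/\Inf(f)\le2\log(8k)$, which proves the second statement.
\end{proof}

\begin{remark}
Lemma~\ref{lem:readk} is tight up to a constant factor. For $k$ a power of two, take a complete tree of depth $\log k$ on irrelevant variables, and end every path by outputting $x_1$. This tree is read-$k$, with $\Inf(f)=1$ and $\mathsf V(\cT)=1+\log k$. An entropy bound linear in $\mathsf V(\cT)$ would therefore stop at $\log k$. The second logarithm comes from Lemma~\ref{lem:query}.
\end{remark}

\section{Conclusion}\label{sec:concl}

Fourier entropy exceeds total influence by at most a factor logarithmic in the ratio of unambiguous certificate complexity to influence. We proved versions of this statement for low-degree and fractional certificates, randomized parity queries, random restrictions and decision trees. The following questions remain open.
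\begin{enumerate}
\item Can the dependence on $M$ in Corollary~\ref{cor:dnf} be removed? This would prove the conjecture of~\cite{ACKSW21} on $\dnf$s, and with it the form of Mansour's conjecture considered there.
\item Does Theorem~\ref{thm:main} hold, up to a constant factor, with average certificate complexity in place of $\aUC^\oplus$?
\item Do read-$k$ $\dnf$s satisfy FEI with constant $O(\log\log k)$? Shmalo~\cite{Shm26} obtains $O(\log k)$.
\end{enumerate}

\end{document}
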